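\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}

\newcommand{\KE}{\mathcal{E}}
\newcommand{\KS}{\mathcal{S}}
\newcommand{\uK}{\underline{K}}
\newcommand{\uC}{\underline{C}}
\newcommand{\Ext}{\mathit{Ext}}
\newcommand{\Bitor}{\mathit{Bitor}}
\newcommand{\cH}{\check{H}}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{\baselineskip}{-.5em}{\normalfont\normalsize\bfseries}}
\makeatother
\newenvironment{proof}{\par\medskip\noindent\emph{Proof.} }%
{\hfill$\square$\par\medbreak}

\begin{document}

\title{A short proof of the classification of regular Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regular Lie groupoid is an extension of a foliation groupoid by a bundle of Lie
groups, and Moerdijk classified such extensions by restricting them to a complete
transversal. We give a short proof, for abelian and non-abelian kernels at once.
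That restriction is a principal action of bitorsors follows by writing every
extension as a gauge groupoid. That extensions over the transversal correspond to
\v{C}ech classes follows by evaluating Schreier's extension of an embedding
category at points. One clause of the original statement is false: an extension
over the transversal need not come from the whole manifold when its obstruction in
$H^2$ vanishes. We give a counterexample, and a second class which completes the
criterion.
\end{abstract}

\section*{Introduction}

Lie groupoids whose orbits have constant dimension are called regular. Groupoids
of foliations and bundles of Lie groups are examples, and all others are built from
these two: a regular groupoid $G$ over a manifold $M$ is an extension
\[K\to G\to E\]
of a foliation groupoid $E$ by a bundle of Lie groups $K$. On a complete
transversal $T$ to the orbits, this restricts to an extension $K_T\to G_T\to E_T$
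in which $E_T$ is \'etale. Moerdijk's classification \cite{M} consists of three
statements.
\begin{itemize}
\item[(A)] Two extensions over $M$, with a given isomorphism between their
restrictions, differ by a $K$-bitorsor with a central section over $T$, and this
bitorsor is unique up to a unique isomorphism \cite[6.6]{M}.
\item[(B)] A class in $H^2(M,\uK)$ obstructs the expansion of an extension over $T$
to one over $M$ \cite[5.1, 10.4]{M}.
\item[(C)] Extensions of an \'etale groupoid correspond to classes of degree $2$ in
a relative \v{C}ech cohomology \cite[8.2, 12.3]{M}.
\end{itemize}
We prove these without using any result of \cite{M}.

For (A) and (B), we replace $G$ by the space $X$ of its arrows with source in $T$.
The arrows of $G$ are then the $G_T$-equivariant maps between fibres of $X\to M$.
The bitorsor relating two extensions consists of the equivariant maps from one such
space to the other, and it acts by composition. Its uniqueness comes down to one
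formula, with no patching over an open cover. The obstruction is the usual one to
gluing local copies of $X$, and it has abelian coefficients even when $K$ is not
abelian.

For (C), we use the cocycle identities only to say that a certain composition law
defines a category. Arrows of this category have unique restrictions to smaller
open sets, so they have values at points, and the values form the required
groupoid. This replaces the normalization of cocycles, the calculations showing
that composition is well defined and that the two constructions are inverse
\cite[8.4--8.6]{M}, and the gerbes on small categories of \cite[\S11]{M}.

One assertion of \cite{M} cannot be proved. It is stated there that the vanishing
of the class in (B) is also sufficient (5.2, 10.4 and the last clause of 6.6).
Example~\ref{ex} shows that this fails for circle extensions over
$S^2\times\mathbb{R}$. Theorem~\ref{thmB} gives a necessary and sufficient
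condition, which reduces to the original one if, for instance, $K$ is locally
trivial and $T$ is a disjoint union of discs. The non-abelian case of (C) also
needs two conventions, explained in Remark~\ref{conv}. All references to \cite{M}
are to the preprint of March 2002.

The tools are classical. Gauge groupoids are due to Ehresmann, and bitorsors of
isomorphisms and the r\^ole of the centre to Giraud \cite{Gi}. For transitive
groupoids, a classification with abelian coefficients was given by Mackenzie
\cite{Ma}. Our bimodules are a one-sided version of the bibundles of Hilsum and
Skandalis \cite{HS}, which Laurent-Gengoux, Sti\'enon and Xu \cite{LSX} adapted to
extensions. The category in the proof of (C) is defined by Schreier's formula
\cite{Sch}. The closest precedent for our use of it is the work of Buss and Exel
\cite{BE1,BE2}, who describe circle extensions of \'etale groupoids by twisted
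actions of inverse semigroups, using germs and unnormalized cocycles; see also
\cite{St,BCPS} for ample groupoids. Tu \cite{Tu} and Ginot and Sti\'enon \cite{GS}
classify extensions up to Morita equivalence by other means, and Bakovi\'c
\cite{Ba} puts the action in (A) into the language of bigroupoids. The twisting
action, the cohomology in (C) and the cocycle of an extension are all taken from
\cite{M}, and our bitorsor is another description of the one in \cite[4.7]{M}.

Part I fixes the terminology and obtains the extension attached to a regular
groupoid. Part II proves (A) and (B). Part III proves (C), and does not depend on
Part II.

\part{Regular Lie groupoids}

\section{Torsors, extensions and transversals}

\subsection{Torsors.}
Manifolds of objects are Hausdorff and paracompact; other manifolds need not be
Hausdorff. Sections are smooth. A \emph{bundle of Lie groups} $K$ over $M$ is a Lie
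groupoid with $s=t$, not necessarily locally trivial. Its sheaf of sections is
$\uK$. We write $k_*$ for conjugation $l\mapsto klk^{-1}$.

Given a smooth map $N\to M$, a right \emph{$K$-torsor} over $N$ is a surjective
submersion $P\to N$ with a smooth fibrewise action of $K$ for which
$(p,k)\mapsto(p,pk)$ is a diffeomorphism onto $P\times_NP$. A local section
identifies $P$ with the pullback of $K$, so a smooth equivariant map of torsors
over $N$ is a diffeomorphism. A \emph{bitorsor} over $M$ has commuting structures
of left and right torsor. A section $\alpha$ of a bitorsor is \emph{central} if
$k\alpha(x)=\alpha(x)k$ for all $x$ and all $k\in K_x$.

\subsection{Extensions.}
An \emph{extension} $K\to G\to E$ is a homomorphism $\pi:G\to E$ of Lie groupoids
over $M$ which is a surjective submersion, with an identification of its kernel
with $K$. Then $G\to E$ is a $K$-torsor on both sides. A map of extensions is a
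smooth homomorphism inducing the identity on $K$ and on $E$. Being a map of
torsors, it is an isomorphism. So extensions form a groupoid $\Ext_M(E,K)$. If $K$
is abelian, an extension induces a right action of $E$ on $K$, by
$k\cdot\pi(g)=g^{-1}kg$.

\subsection{Transversals.}\label{trans}
Let $T\subset M$ be a submanifold which is transverse to the orbits of $E$ and
meets each of them, and put $Z=s^{-1}(T)\subset E$. Then $t:Z\to M$ is a surjective
submersion, because $ds(\ker dt)$ is the tangent space to the orbit. Hence the
arrows with both ends in $T$ form a Lie groupoid $E_T$, and there is a restriction
functor
\[\mathrm{res}:\Ext_M(E,K)\to\Ext_T(E_T,K_T).\]
A \emph{foliation groupoid} is a Lie groupoid with discrete isotropy groups. If $E$
is one, and $T$ has dimension complementary to that of the orbits, then
$\dim E_T=\dim T$; that is, $E_T$ is \emph{\'etale}.

\subsection{Proposition.}
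\emph{Every regular Lie groupoid $G$ is an extension of a foliation groupoid by a
bundle of connected Lie groups.}

\begin{proof}
Right translation identifies the kernel of $d(s,t)$ at $g$ with the kernel of the
anchor at $t(g)$, so $(s,t):G\to M\times M$ has locally constant rank. The
components of its fibres are therefore the leaves of a foliation of $G$. They are
the cosets $gK_x$, where $K_x$ is the identity component of the isotropy group at
$x=s(g)$. So the set $E$ of leaves is a quotient groupoid of $G$.

By the rank theorem, each point of $G$ lies on a transverse disc on which $(s,t)$
is an injective immersion. Such a disc injects into $E$, and two of these
injections differ locally by a holonomy diffeomorphism (cf.\ \cite{Pa}). They form
an atlas for which $\pi:G\to E$ is a submersion and $(s,t):E\to M\times M$ is an
immersion. The structure maps descend smoothly along $\pi$, and $K=\pi^{-1}(M)$ is
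a bundle of Lie groups.
\end{proof}

\part{From the transversal to the whole manifold}

In this part $E$ is any Lie groupoid over $M$, $K$ is any bundle of Lie groups over
$M$, and $T$ and $Z$ are as in \ref{trans}.

\section{Extensions as gauge groupoids}

Fix an extension $K_T\to B\to E_T$. An \emph{expansion} of $B$ is an extension $G$
over $M$ together with an isomorphism of extensions $\phi:B\to G_T$.

\subsection{Bimodules.}\label{bimod}
For $U\subset M$ open, let $Z_U=Z\cap t^{-1}(U)$. A \emph{bimodule} over $U$ is a
surjective submersion $\pi:X\to Z_U$ with the following structure. We regard
$a\in X$ as an arrow with the source and target of $\pi(a)$. There are commuting
smooth actions $ka$ and $ab$, for $k\in K_{t(a)}$ and for $b\in B$ with
$t(b)=s(a)$, such that
\[\pi(ka)=\pi(a),\qquad \pi(ab)=\pi(a)\pi(b).\]
Moreover, $X\to Z_U$ is a torsor for $K$ and also for $K_T\subset B$.

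Write $X_x$ for the set of elements with target $x$. For $a,a'\in X_x$ there is a
unique $b\in B$ with $a'=ab$, which we denote by $a^{-1}a'$. To find it, lift
$\pi(a)^{-1}\pi(a')$ to $B$ and correct the lift by an element of $K_T$. Locally
both steps can be done smoothly, so $a^{-1}a'$ is smooth in $(a,a')$.

For bimodules $X$ and $Y$ over $U$, let $[X,Y]$ be the set of all source-preserving
$B$-equivariant maps $g:X_x\to Y_y$, where $x,y\in U$. If $a\in X_x$ and $c\in Y_y$
have the same source, exactly one such map sends $a$ to $c$. It is a bijection,
given by
\begin{equation}\label{eval}
g(a')=c\,(a^{-1}a'),\qquad g^{-1}(c')=a\,(c^{-1}c').
\end{equation}
The arrow $\pi(g)=\pi(g(a))\pi(a)^{-1}:x\to y$ of $E$ does not depend on $a$.

\subsection{Lemma.}\label{gauge}
\emph{The sets $[X,Y]$ are manifolds, on which composition and inversion are
smooth. A family $g_n$ in $[X,Y]$ with smoothly varying source $x_n$ is smooth iff
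$g_n(a(x_n))$ is smooth for the local sections $a$ of $t:X\to U$. Composition with
$K$ on either side makes $\pi:[X,Y]\to E|_U$ a torsor. In particular, $[X,X]$ is an
extension of $E|_U$ by $K|_U$.}

\begin{proof}
A section $a:V\to X$ of $t$ identifies the maps $g$ whose source $x$ lies in $V$
with the points $(x,c)$ of the manifold $V\times_TY$, by $c=g(a(x))$. Any other
section has the form $ab$ with $b$ smooth, and changes this chart by
$(x,c)\mapsto(x,cb(x))$. This gives the smooth structure and the criterion for
families. Composition and inversion are then smooth by \eqref{eval}.

The map $e\mapsto(s(e),\,e\,\pi(a(s(e))))$ identifies the arrows from $V$ to $U$
with $V\times_TZ_U$. In these charts $\pi$ is $V\times_TY\to V\times_TZ_U$, which
is a left $K$-torsor. Inversion exchanges the two sides, so $\pi$ is a right torsor
too.
\end{proof}

\subsection{The bimodule of an expansion.}\label{yoneda}
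Let $(G,\phi)$ be an expansion of $B$. The arrows of $G$ with source in $T$ form a
bimodule $X=G(T,-)$ over $M$, on which $B$ acts through $\phi$. Left multiplication
is a map of extensions $G\to[X,X]$, hence an isomorphism.

\section{The action of bitorsors}

\subsection{Twisting.}
Let $P$ be a bitorsor and $H$ an extension over $M$. The extension $P\cdot H$ has
arrows $q\otimes h\otimes p^{-1}$, where $h:x\to y$, $p\in P_x$ and $q\in P_y$,
subject to $qk\otimes h\otimes(pl)^{-1}=q\otimes khl^{-1}\otimes p^{-1}$. They
compose by
\[(r\otimes h'\otimes q^{-1})(q\otimes h\otimes p^{-1})=r\otimes h'h\otimes p^{-1}.\]
The projection to $E$ is $\pi(h)$, and $k\in K$ is identified with
$kp\otimes1\otimes p^{-1}$. Local sections of $P$ identify $P\cdot H$ locally with
$H$, which gives the smooth structure. A central section $\alpha$ of $P$ over $T$
gives an isomorphism of extensions
\[\hat\alpha:H_T\to(P\cdot H)_T,\qquad
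\hat\alpha(h)=\alpha(y)\otimes h\otimes\alpha(x)^{-1}.\]
The pairs $(P,\alpha)$ form a groupoid $\Bitor(M,T;K)$. It is monoidal under the
tensor product of bitorsors, and $Q\cdot(P\cdot H)\cong(Q\otimes P)\cdot H$. So it
acts on $\Ext_M(E,K)$ along the fibres of $\mathrm{res}$.

\subsection{Theorem.}\label{thmA}
\emph{This action is almost principal. That is, the functor
\[\Bitor(M,T;K)\times\Ext_M(E,K)\to
\Ext_M(E,K)\times_{\Ext_T(E_T,K_T)}\Ext_M(E,K)\]
sending $(P,\alpha,H)$ to $(P\cdot H,H,\hat\alpha)$ is an equivalence. Here the
right-hand side is the groupoid of triples $(G,H,\phi)$ with $\phi:H_T\to G_T$ an
isomorphism of extensions.}

\begin{proof}
Fix $(G,H,\phi)$. Call $(P,\alpha,\psi)$ a \emph{solution} if $\psi:P\cdot H\to G$
is a map of extensions with $\psi\hat\alpha=\phi$. A morphism
$(P',\alpha',\psi')\to(P,\alpha,\psi)$ is a map of bitorsors $f$ with
$f\alpha'=\alpha$ and $\psi\circ(f\cdot H)=\psi'$. The solutions are those objects
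of the comma groupoid over $(G,H,\phi)$ whose second component is the identity of
$H$, and every object is isomorphic to one of these. So it suffices to find a
solution to which each solution has exactly one morphism.

Take $B=H_T$, $X=H(T,-)$ and $Y=G(T,-)$, so that $H=[X,X]$ and $G=[Y,Y]$ by
\ref{yoneda}. Let $P$ be the part of $[X,Y]$ lying over the units of $E$. It is a
bitorsor by Lemma~\ref{gauge}. For $z\in T$, let $\alpha(z):X_z\to Y_z$ be the
restriction of $\phi$. This section is central because $\phi(kh)=k\phi(h)$. Put
\[\psi(q\otimes h\otimes p^{-1})=q\circ h\circ p^{-1}.\]
This is a map of extensions. It satisfies $\psi\hat\alpha=\phi$, since
$\phi\circ h\circ\phi^{-1}$ is left multiplication by $\phi(h)$.

For $p\in P_x$ and $h:z\to x$ in $X_x$, evaluation at $1_z$ shows that
$\psi(p\otimes h\otimes\alpha(z)^{-1})=p(h)$. Hence a morphism $f$ from another
solution $(P',\alpha',\psi')$ can only be given by
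\begin{equation}\label{forced}
f(p)(h)=\psi'(p\otimes h\otimes\alpha'(z)^{-1})\qquad(p\in P'_x).
\end{equation}
Conversely, define $f$ by \eqref{forced}. Since $\psi'$ is a homomorphism and
$\psi'\hat\alpha'=\phi$, we have
\[f(p)(hb)=f(p)(h)\,\phi(b),\qquad
\psi'(q\otimes h'\otimes p^{-1})\,f(p)(h)=f(q)(h'h).\]
As $f(p)(h)$ lies over $\pi(h)$, the first identity says that $f(p)\in P_x$. The
map $f$ is smooth by Lemma~\ref{gauge}. The second identity, for $(q,h')=(kp,1)$
and $(pk^{-1},k)$, says that $f$ is a map of bitorsors. For general $(q,h')$ it
says that $\psi'=\psi\circ(f\cdot H)$. Finally, $f(\alpha'(z))(h)=\phi(h)$, so
$f\alpha'=\alpha$.
\end{proof}

\section{The obstruction classes}

Fix $B$ again. For a bimodule $X$ over $U$, let $X^\circ$ be the part of $X$ lying
over the units of $E_T$. It is a bitorsor over $U\cap T$.

\subsection{Types.}
A \emph{type} $\theta$ is given by bimodules $X_i$ over the members of an open
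cover $\{U_i\}$ of $M$, such that
\begin{itemize}
\item[(a)] $X_i$ and $X_j$ are isomorphic near each point of $U_i\cap U_j$;
\item[(b)] $X_i^\circ$ has a central section near each point of $U_i\cap T$.
\end{itemize}
A bimodule is of type $\theta$ if it is locally isomorphic to the $X_i$. Every
expansion $G$ has a type, that of $G(T,-)$; here the units give a central section.
We check in \ref{bands} that a type is the datum fixed in \cite{M} before the
obstruction is defined.

\subsection{Lemma.}\label{central}
\emph{$B$ has an expansion of type $\theta$ iff there is a bimodule $X$ over $M$ of
type $\theta$ such that $X^\circ$ has a central section over all of $T$.}

\begin{proof}
Given an expansion, take $X=G(T,-)$. Conversely, let $\epsilon$ be a central
section of $X^\circ$, and put $G=[X,X]$. For $b:z\to z'$ in $B$, let $\phi(b)$ be
the equivariant map sending $\epsilon(z)$ to $\epsilon(z')b$. Then $\phi:B\to G_T$
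is a smooth homomorphism over $E_T$, and it is the identity on $K_T$ because
$\epsilon$ is central. The expansion $(G,\phi)$ has type $\theta$, since
$g\mapsto g(\epsilon(s(g)))$ is an isomorphism of bimodules $G(T,-)\to X$.
\end{proof}

Let $\uC$ and $\uC_T$ be the abelian sheaves of those sections of $K$ and of $K_T$
which take their values in the centres of the fibres.

\subsection{Theorem.}\label{thmB}
\emph{A type $\theta$ determines a class $\lambda(B,\theta)\in\cH^2(M,\uC)$, which
vanishes iff there is a bimodule of type $\theta$ over $M$. In that case it
determines a second class
\[\lambda'(B,\theta)\in\mathrm{coker}\bigl(H^1(M,\uC)\to H^1(T,\uC_T)\bigr).\]
The extension $B$ has an expansion of type $\theta$ iff both classes vanish.}

\begin{proof}
We first refine the cover so that there are isomorphisms $f_{ij}:X_j\to X_i$ over
all of $U_i\cap U_j$. Assume $\{U_i\}$ locally finite, and take an open cover
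$\{U_i'\}$ with $\overline{U_i'}\subset U_i$. Give each point $x$ a neighbourhood
$V_x$ inside some $U'_{i(x)}$, so small that $V_x$ meets $U_j'$ only if $x\in U_j$,
and that the finitely many $X_j$ with $x\in U_j$ are all defined and isomorphic
over $V_x$. If $V_x$ meets $V_y$ then $x\in U_{i(y)}$, so $X_{i(x)}\cong X_{i(y)}$
over $V_x$. Thus $\{V_x\}$ is the required refinement.

By Lemma~\ref{gauge}, an automorphism of a bimodule is multiplication by a section
of $K$ which commutes with $K$, that is, by a section of $\uC$. Such sections
commute with all maps of bimodules. Hence
\[\nu_{ijk}=f_{ij}f_{jk}f_{ik}^{-1}\]
is a \v{C}ech cocycle with values in $\uC$, and changing the $f_{ij}$ changes it by
an arbitrary coboundary. Two choices of the $X_i$ become isomorphic on a common
refinement. So $\lambda(B,\theta)=[\nu]$ is well defined. It vanishes iff, after
refinement, the $f_{ij}$ can be chosen to glue the $X_i$ to a bimodule over $M$.

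For such a bimodule $X$, the local central sections of $X^\circ$ form a
$\uC_T$-torsor by (b). Let $c(X)\in H^1(T,\uC_T)$ be its class. The other bimodules
of type $\theta$ over $M$ are obtained by regluing $X$ with arbitrary $1$-cocycles
in $\uC$, and this reglues the torsor with the restriction of the cocycle to $T$.
So the classes $c(X)$ fill exactly one coset of the image of $H^1(M,\uC)$. Let
$\lambda'(B,\theta)$ be this coset. It is zero iff $c(X)=0$ for some $X$, which is
the condition of Lemma~\ref{central}.
\end{proof}

\subsection{Types and bands.}\label{bands}
We translate this into the terms of \cite[\S5, \S10]{M}. Let $\tau_i:U_i\to Z$ be a
section of $t$, let $\gamma_i=s\tau_i$, and let $\theta_i:\gamma_i^*K_T\to K|_{U_i}$
be an isomorphism of bundles of Lie groups. These define a bimodule
\[X_i=\{(x,b):\gamma_i(x)=t(b)\},\qquad\pi(x,b)=\tau_i(x)\pi(b),\qquad
k(x,b)b'=(x,\theta_i^{-1}(k)bb').\]
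Every bimodule is locally of this form: choose a section $a$, put $\tau_i=\pi a$,
and define $\theta_i$ by $\theta_i(k)a=ak$. An isomorphism $X_j\to X_i$ is left
multiplication by a lift $\beta_{ij}$ of $\tau_i^{-1}\tau_j$ to $B$ such that
$\theta_i(\beta_{ij})_*=\theta_j$. So (a) says that the $\theta_i$ agree locally up
to inner automorphisms, and (b) says that along $T$ each $\theta_i$ is locally
conjugation by a lift of $\tau_i$. These are the conditions on the isomorphism of
bands $\theta$ in \cite[10.2]{M}. Our cocycle becomes
$\nu_{ijk}=\theta_i(\beta_{ij}\beta_{jk}\beta_{ik}^{-1})$, which for abelian $K$ is
the one in \cite[5.1]{M}.

For general $K$, the obstruction in \cite[10.3]{M} is the gerbe with the $\tau_i$
as objects and all lifts $\beta_{ij}$ as arrows, banded by $\uK$ through $\theta$.
Its stack consists of the spaces $X$ of \ref{bimod}, with the left action omitted.
A gerbe represents the base point of $H^2(M,\uK)$ iff its stack has a global object
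$X$ with an isomorphism $\mathit{Aut}(X)\cong\uK$ representing the banding. (Such
an object gives the equivalence $\mathit{Hom}(X,-)$ with the stack of
$\uK$-torsors, and conversely the trivial torsor is such an object; see \cite{Gi}.)
Here this means a bimodule of type $\theta$ over $M$. So the class of \cite{M}
vanishes iff $\lambda(B,\theta)=0$.

\subsection{Corollary.}
\emph{Let $K$ be abelian, with an action $\mu$ of $E$. Suppose that
$\cH^2(M,\uK)=0$ and that $H^1(M,\uK)\to H^1(T,\uK_T)$ is onto. Then every
extension over $T$ inducing $\mu$ has an expansion inducing $\mu$. Over these
extensions, the almost principal bundle of Theorem~\ref{thmA} is therefore
principal.}

\begin{proof}
Take $\theta_i(k)=k\cdot\tau_i^{-1}$ in \ref{bands}. Since $B$ induces $\mu$, this
defines a type, whose bimodules are those in which $ka=a(k\cdot\pi(a))$.
Theorem~\ref{thmB} gives an expansion of this type. It induces $\mu$ on the arrows
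in $Z$, and these generate $E$.
\end{proof}

If $K$ is locally trivial and $T$ is a disjoint union of discs, then
$H^1(T,\uC_T)=0$, and $\lambda$ is the only obstruction whether or not $K$ is
abelian. In general $\lambda'$ cannot be omitted.

\subsection{Example.}\label{ex}
Foliate $M=S^2\times\mathbb{R}$ by the lines $\{w\}\times\mathbb{R}$, with holonomy
groupoid $E=S^2\times\mathbb{R}\times\mathbb{R}$. Let $T=S^2\times\{0,1\}$, and let
$K=M\times S^1$ with the trivial action. Then $\cH^2(M,\uK)=H^3(M,\mathbb{Z})=0$.
Let $L$ be the circle bundle on $T$ which is trivial on $S^2\times\{0\}$ and is the
Hopf bundle on $S^2\times\{1\}$. View $L$ as a bitorsor with equal left and right
actions, and put $B=L\cdot(S^1\times E_T)$. Over the sphere of arrows
$(w,0)\to(w,1)$, the map $B\to E_T$ is the Hopf bundle.

On the other hand, any extension $G\to E$ is a principal circle bundle which is
trivial over the units. The units are a deformation retract of $E$, so this bundle
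is trivial. Hence $B$ has no expansion. The step which fails in \cite{M} is the
last sentence of Remark 4.6: a groupoid glued from $B$ by a cocycle is $[X,X]$, and
its restriction to $T$ is $X^\circ\cdot B$, which need not be isomorphic to $B$.

\part{Extensions over the transversal}

In this part $E$ is an \'etale groupoid over $T$, and $K$ is any bundle of Lie
groups over $T$.

\section{Embedding categories and their cohomology}

\subsection{Embedding categories.}
Fix a basis for the topology of $T$. For basic open sets $U$ and $V$, an arrow
$\sigma:U\to V$ is a section of $s:E\to T$ over $U$ such that $t\sigma$ embeds $U$
into $V$. Arrows compose by $(\sigma\tau)(x)=\sigma(t\tau(x))\tau(x)$, and we
multiply sections of other groupoids over $T$ by the same rule. Arrows given by
unit sections are called \emph{inclusions}. A subcategory $\KE$ \emph{approximates}
$E$ if
\begin{itemize}
\item[(i)] it contains all inclusions;
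\item[(ii)] with $\sigma:U\to V$ it contains the restriction $\sigma':U'\to V'$,
for all basic $U'\subset U$ and $V'\subset V$ with $t\sigma(U')\subset V'$;
\item[(iii)] each arrow of $E$ with target in a basic open set $V$ lies on some
$\sigma:U\to V$ in $\KE$.
\end{itemize}
Since $E$ is \'etale, two sections which agree at $x$ agree near $x$. It follows
that the intersection of two approximating categories is again one.

\subsection{Bands.}
A \emph{band} on $\KE$ assigns to each $\sigma:U\to V$ a class $\sigma^*$ of
homomorphisms $\uK(V)\to\uK(U)$ modulo inner automorphisms. The assignment is
functorial, and an inclusion is sent to the class of the restriction map. We
require bands to be \emph{smooth}: one, and hence every, representative of
$\sigma^*$ is induced by a smooth map of bundles $(t\sigma)^*K\to K|_U$.

\subsection{Cocycles.}
A \emph{relative cocycle} $(R,\xi)$ consists of representatives $R(\sigma)$ of the
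classes $\sigma^*$, and sections $\xi(\sigma,\tau)$ of $K$ over the domain of
$\tau$ for all composable $\sigma,\tau$, such that
\begin{equation}\label{cocycle}
\begin{aligned}
\xi(\sigma,\tau)_*R(\tau)R(\sigma)&=R(\sigma\tau),\\
\xi(\rho,\sigma\tau)\,\xi(\sigma,\tau)&=\xi(\rho\sigma,\tau)\,R(\tau)(\xi(\rho,\sigma)).
\end{aligned}
\end{equation}
For inclusions $i$ and $j$ we require that $R(i)$ be restriction and that
$\xi(j,i)=1$. Two cocycles are \emph{equivalent} if
\begin{equation}\label{equiv}
R'(\sigma)=f(\sigma)_*R(\sigma),\qquad
\xi'(\sigma,\tau)=f(\sigma\tau)\,\xi(\sigma,\tau)\,R(\tau)(f(\sigma))^{-1}f(\tau)^{-1},
\end{equation}
for sections $f(\sigma)$ of $K$ over the domain of $\sigma$, with $f=1$ on
inclusions. Let $\KE_u$ be the category of inclusions. The set of equivalence
classes is $H^2(\KE,\KE_u;\uK)$, and its colimit over smaller and smaller
approximating categories is $\cH^2(E,T;\uK)$.

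If $K$ is abelian with an action $\mu$ of $E$, the action fixes the band and $R$.
Then \eqref{cocycle} and \eqref{equiv} describe the cocycles and coboundaries in
the complex of cochains on $\KE$ which vanish on $\KE_u$, and $\cH^2(E,T;\uK)$ is
an abelian group.

\section{The classification by cocycles}

\subsection{Liftings.}\label{lift}
A \emph{lifting} of $\KE$ to an extension $G$ is a choice of sections
$\tilde\sigma$ of $G$ with $\pi\tilde\sigma=\sigma$, for all $\sigma$ in $\KE$,
such that inclusions are lifted to unit sections. If one exists, $\KE$ is
\emph{adapted} to $G$. Since $\pi$ has local sections, the arrows of $\KE$ which
can be lifted form an approximating category. So all sufficiently small $\KE$ are
adapted to $G$. The \emph{band of $G$} is given by the maps
$u\mapsto\tilde\sigma^{-1}u\tilde\sigma$. It is smooth, and does not depend on the
lifting.

\subsection{Theorem.}\label{thmC}
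\emph{For a given band, $H^2(\KE,\KE_u;\uK)$ is in bijection with the set of
isomorphism classes of extensions which have this band and to which $\KE$ is
adapted. In the colimit, $\cH^2(E,T;\uK)$ classifies all extensions with this band.
If $K$ is abelian with an action $\mu$, the bijection is a natural isomorphism
\[\cH^2(E,T;\uK)\cong\pi_0\Ext_T^\mu(E,K)\]
onto the group of classes of extensions inducing $\mu$, under Baer sum.}

\medskip
The proof takes up \ref{to}--\ref{end}. It shows that a cocycle is the same thing
as an extension with a lifting.

\subsection{The cocycle of an extension.}\label{to}
A lifting defines $R$ and $\xi$ by
\begin{equation}\label{def}
u\,\tilde\tau=\tilde\tau\,R(\tau)(u),\qquad
\tilde\sigma\tilde\tau=\widetilde{\sigma\tau}\,\xi(\sigma,\tau).
\end{equation}
Computing $u\tilde\sigma\tilde\tau$ and $\tilde\rho\tilde\sigma\tilde\tau$ in two
ways gives \eqref{cocycle}. The other liftings are the
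$\tilde\sigma f(\sigma)^{-1}$ with $f=1$ on inclusions, and substituting these in
\eqref{def} gives \eqref{equiv}. So the cocycles of $G$ fill exactly one
equivalence class.

\subsection{The extension of a cocycle.}\label{from}
Given $(R,\xi)$, let $\KS$ have the objects of $\KE$. Its arrows $U\to V$ are the
pairs $(\sigma,u)$ with $\sigma:U\to V$ in $\KE$ and $u\in\uK(U)$, composed by
\begin{equation}\label{schreier}
(\sigma,v)(\tau,u)=\bigl(\sigma\tau,\ \xi(\sigma,\tau)\,R(\tau)(v)\,u\bigr).
\end{equation}
The identities \eqref{cocycle} say that this law is associative. Applied to
$(\sigma,1,1)$ and $(1,1,\sigma)$ they give $\xi(\sigma,1)=\xi(1,\sigma)=1$, so the
pairs $(1_U,1)$ are identities. We write $i$ for $(i,1)$ when $i$ is an inclusion.
These arrows compose as they do in $\KE$.

Let $a=(\sigma,u):U\to V$, and let $i:U'\to U$ and $j:V'\to V$ be inclusions with
$t\sigma(U')\subset V'$. By (ii) and \eqref{schreier} there is exactly one
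$a':U'\to V'$ with $ja'=ai$, namely
\begin{equation}\label{restr}
a'=(\sigma',\,c\,u|_{U'}),\qquad c=\xi(j,\sigma')^{-1}\xi(\sigma,i).
\end{equation}
We call $a'$ a \emph{restriction} of $a$. Pasting commutative squares shows that a
restriction of a restriction is a restriction, and that a composite of restrictions
is a restriction of the composite.

Say that two arrows of $\KS$ \emph{have the same value at $x$} if they have
restrictions $(\sigma',u')$ and $(\sigma',v')$, with the same $\sigma':U'\to V'$,
such that $x\in U'$ and $u'(x)=v'(x)$. By \eqref{restr}, whether $u'(x)=v'(x)$
holds is not affected by shrinking $U'$ and $V'$. So this is an equivalence
relation, and $(\sigma,u)$ and $(\sigma,v)$ have the same value at $x$ iff
$u(x)=v(x)$. Write $a(x)$ for the class of $a=(\sigma,u)$ at $x$, regarded as an
arrow $x\to t\sigma(x)$. Let $G(R,\xi)$ be the set of all these values, and put
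$\pi(a(x))=\sigma(x)$. By (iii), $\pi$ is onto.

After restriction, composable values are represented by composable arrows of $\KS$,
and we put $b(y)a(x)=(ba)(x)$. This is well defined. Indeed, two choices of $(b,a)$
can be restricted to lie over the same pair $(\sigma,\tau)$, and then the value at
$x$ of \eqref{schreier} depends only on $v(y)$ and $u(x)$, because $R(\tau)$ is
induced by a map of bundles. Associativity and units are inherited from $\KS$.

The rule $u(x)\mapsto(1_U,u)(x)$ identifies $K$ with the kernel of $\pi$. Every
arrow $g$ is invertible, since for $g'$ over $\pi(g)^{-1}$ both $g'g$ and $gg'$ lie
in $K$. Put $\tilde\sigma(x)=(\sigma,1)(x)$. Then \eqref{schreier} gives
$(\sigma,u)(x)=\tilde\sigma(x)u(x)$ and the two identities \eqref{def}. By
\eqref{restr}, inclusions are lifted to units, and $\tilde\sigma=\tilde\sigma'c$ on
$U'$. Every arrow over $\sigma(x)$ is represented over some restriction $\sigma'$
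of $\sigma$, so it equals $\tilde\sigma(x)k$ for a unique $k\in K_x$.

\subsection{The smooth structure.}
We take the bijections
\[K|_U\to\pi^{-1}(\sigma(U)),\qquad k\mapsto\tilde\sigma(x)k\quad(k\in K_x)\]
as charts. Two sections through the same arrow of $E$ have a common restriction, so
the transition maps are locally left multiplications by sections of $K$. Hence
$G(R,\xi)$ is a manifold, and $\pi$, $s$ and $t$ are submersions.

Consider a composable pair $(g,h)$. Write $g=\tilde\sigma(y)l$, with the domain $V$
of $\sigma$ so small that $l$ lies on a section of $K$ over $V$. All points of $K$
near $l$ then lie on such sections, as one sees by moving the given section with a
bump function. By (iii), write $h=\tilde\tau(x)k$ with $\tau:U\to V$. If $r$ is a
smooth bundle map inducing $R(\tau)$, then by \eqref{def} multiplication near
$(g,h)$ is
\[\bigl(\tilde\sigma(y)l,\ \tilde\tau(x)k\bigr)\mapsto
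\widetilde{\sigma\tau}(x)\,\xi(\sigma,\tau)(x)\,r(l)\,k,\]
which is smooth. Inversion is smooth too, because $g^{-1}=(g'g)^{-1}g'$ with
$g'g\in K$, and $g'$ can locally be chosen to depend smoothly on $g$. So $G(R,\xi)$
is an extension, with a lifting whose cocycle is $(R,\xi)$.

\subsection{End of the proof.}\label{end}
We have shown that every cocycle comes from an extension. Now let $G$ be any
extension with a lifting whose cocycle is $(R,\xi)$. By \eqref{def}, the map
sending $(\sigma,u)$ to the section $\tilde\sigma u$ of $G$ preserves composition.
It sends inclusions to units, so it preserves restrictions. Hence
$(\sigma,u)(x)\mapsto\tilde\sigma(x)u(x)$ is a well defined homomorphism
$G(R,\xi)\to G$. In the charts it is the identity of $K|_U$, so it is an
isomorphism of extensions. By \ref{to}, two extensions with the same class have
liftings with the same cocycle, and are therefore isomorphic.

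This proves the first statement of the theorem. The bijection commutes with
shrinking $\KE$, so the second follows from \ref{lift}.

Let $K$ be abelian. By (iii), an extension has the band given by $\mu$ iff it
induces $\mu$. The Baer sum of $G$ and $H$ is the quotient of $G\times_EH$ by
$(gk,h)\sim(g,hk)$. Liftings to $G$ and $H$ combine to a lifting to the sum, whose
cocycle is the product of the two cocycles. Similarly, pushing an extension forward
along an equivariant homomorphism $K\to K'$ pushes its lifting and its cocycle
forward. So the bijection is a natural isomorphism of groups. \hfill$\square$

\subsection{Remark.}\label{conv}
Two conventions in \S5 hold in the abelian theory of \cite{M}, but are not stated
in its non-abelian theory. Theorem~\ref{thmC} is false without either of them.

The first is that bands are smooth. If $T$ is a point and $E=\mathbb{Z}$ acts on
$K=\mathbb{R}$ by a discontinuous automorphism, there is a cocycle but no
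extension.

The second is that $f=1$ on inclusions. In Example~\ref{ex}, take a basis of discs
$U$ and a section $p_U$ of $L$ over each. The sections
$p_V\otimes\sigma\otimes p_U^{-1}$ of $B$ are multiplicative in $\sigma:U\to V$. So
an unrestricted $f$ would make the cocycle of $B$ trivial, although $B$ is not
isomorphic to $S^1\times E_T$.

The equivalence relation of \cite[11.5]{M} also allows conjugation by sections
$m_U\in\uK(U)$. This is the substitution \eqref{equiv} with
$f(\sigma)=m_U\,R(\sigma)(m_V)^{-1}$, so it can be absorbed into $f$.

\begin{thebibliography}{BCPS}

\bibitem[Ba]{Ba} I. Bakovi\'c, \emph{The simplicial interpretation of bigroupoid
2-torsors}, arXiv:0902.3436.

\bibitem[BCPS]{BCPS} N. Brownlowe, L. O. Clark, E. Pardo and A. Sims, \emph{Global
and local triviality for extensions of ample groupoids: an algebraic approach},
arXiv:2609.32294.

\bibitem[BE1]{BE1} A. Buss and R. Exel, \emph{Fell bundles over inverse semigroups
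and twisted \'etale groupoids}, arXiv:0903.3388.

\bibitem[BE2]{BE2} A. Buss and R. Exel, \emph{Twisted actions and regular Fell
bundles over inverse semigroups}, arXiv:1003.0613.

\bibitem[GS]{GS} G. Ginot and M. Sti\'enon, \emph{$G$-gerbes, principal 2-group
bundles and characteristic classes}, arXiv:0801.1238.

\bibitem[Gi]{Gi} J. Giraud, \emph{Cohomologie non ab\'elienne}, Springer, 1971.

\bibitem[HS]{HS} M. Hilsum and G. Skandalis, \emph{Morphismes $K$-orient\'es
d'espaces de feuilles et fonctorialit\'e en th\'eorie de Kasparov}, Ann. Sci.
\'Ecole Norm. Sup. 20 (1987), 325--390.

\bibitem[LSX]{LSX} C. Laurent-Gengoux, M. Sti\'enon and P. Xu, \emph{Non abelian
differentiable gerbes}, arXiv:math/0511696.

\bibitem[Ma]{Ma} K. Mackenzie, \emph{Classification of principal bundles and Lie
groupoids with prescribed gauge group bundle}, J. Pure Appl. Algebra 58 (1989),
181--208.

\bibitem[M]{M} I. Moerdijk, \emph{On the classification of regular Lie groupoids},
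arXiv:math/0203099.

\bibitem[Pa]{Pa} R. Palais, \emph{A global formulation of the Lie theory of
transformation groups}, Mem. Amer. Math. Soc. 22 (1957).

\bibitem[Sch]{Sch} O. Schreier, \emph{\"Uber die Erweiterung von Gruppen I},
Monatsh. Math. Phys. 34 (1926), 165--180.

\bibitem[St]{St} B. Steinberg, \emph{Twists, crossed products and inverse semigroup
cohomology}, arXiv:2101.09730.

\bibitem[Tu]{Tu} J.-L. Tu, \emph{Groupoid cohomology and extensions}, Trans. Amer.
Math. Soc. 358 (2006), 4721--4747.

\end{thebibliography}

\end{document}
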